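\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}

\title{Sharpening the Multiple Exchange Property\\ and Settling Its Serial Version}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be bases of a matroid. Oki and Schwarcz showed that any $X\subseteq A\setminus B$ and $Y\subseteq B\setminus A$ extend to sets of size at most the rank of $X\cup Y$ that can be exchanged between the two bases. We strengthen this result to a weighted trade-off: however $B\setminus A$ is split into two parts, the heaviest subset of $X$ exchangeable into the first part and the heaviest one exchangeable into the second together weigh at least as much as $X$. The inequality is sharp and holds for all matroids. It was previously known for representable matroids with unit weights.

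We then settle the conjecture of Greene and Magnanti and of Kotlar and Ziv that every $X\subseteq A\setminus B$ can be exchanged with a subset of $B\setminus A$ one element at a time. Using the trade-off, we prove the conjecture for $|X|=3$. For every larger size of $X$ it is false, already for binary matroids. We also construct counterexamples representable over any prescribed field.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many arguments about matroids compare two bases by moving elements between them. For bases $A$ and $B$, we call $(U,V)$ an \emph{exchange pair} if $U\subseteq A\setminus B$, $V\subseteq B\setminus A$, and both $A-U+V$ and $B+U-V$ are bases. Here $+$ and $-$ denote union and difference. Brualdi~\cite{brualdi} proved that each element of $A\setminus B$ lies in an exchange pair of singletons, called a \emph{symmetric exchange}. The \emph{multiple exchange property}~\cite{brylawski,greene73,woodall} provides an exchange pair $(X,V)$ for each $X\subseteq A\setminus B$. Oki and Schwarcz recently showed that elements can be prescribed on both sides.

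\begin{theorem}[{Oki and Schwarcz~\cite[Theorem~1.6]{os}}]\label{thm:os}
Let $A$ and $B$ be bases of a matroid with rank function $r$. For all $X\subseteq A\setminus B$ and $Y\subseteq B\setminus A$, some exchange pair $(U,V)$ satisfies $X\subseteq U$, $Y\subseteq V$, and $|U|\le r(X+Y)$.
\end{theorem}

This paper replaces the rank bound by a stronger, weighted one. It also determines the sizes of $X$ for which a multiple exchange can always be carried out one element at a time.

\subsection{Related Work and Motivations}

\paragraph{Exchanges within prescribed sets.}
Theorem~\ref{thm:os} contains exchange theorems of Greene~\cite{greene74} and Kung~\cite{kung}, and Harks~\cite{harks} has applied it to congestion games. To describe a refinement, for $w\colon A\setminus B\to\R_{\ge0}$ put
\[
 m_w(X,Y)\coloneqq\max\{w(U)\mid (U,V)\text{ is an exchange pair},\ U\subseteq X,\ V\subseteq Y\},
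\]
and write $m(X,Y)$ when $w\equiv1$. For \emph{representable} matroids, Oki and Schwarcz proved that
\begin{equation}\label{eq:unit}
 m(X,Y_1)+m(X,Y_2)\ge|X|
\end{equation}
for every bipartition $(Y_1,Y_2)$ of $B\setminus A$. This is the case $p_1=p_2=0$ of~\cite[Theorem~1.12]{os}, and it implies Theorem~\ref{thm:os} for such matroids. Their proof rests on determinant identities, so it does not apply to general matroids. Another consequence of those identities, weighted equitability, was proved for all matroids by B\'erczi, Liu, Reis, and Tarnawski~\cite{blrt}.

\paragraph{Serial exchanges.}
A \emph{serial exchange} of $X\subseteq A\setminus B$ consists of an ordering $x_1,\dots,x_k$ of $X$ and elements $y_1,\dots,y_k$ such that $(\{x_1,\dots,x_i\},\{y_1,\dots,y_i\})$ is an exchange pair for every $i\le k$.

\begin{conjecture}[Greene and Magnanti~\cite{gm}, Kotlar and Ziv~\cite{kz}]\label{conj:serial}
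For any bases $A$ and $B$ of a matroid, every $X\subseteq A\setminus B$ has a serial exchange.
\end{conjecture}

Both papers prove the case $|X|\le2$. For $|X|=3$, the conjecture was known for binary matroids by McGuinness~\cite{mcguinness}. Kotlar~\cite{kotlar} showed that in any matroid \emph{some} three-element set has a serial exchange if $|A\setminus B|\ge3$. The special case $X=A\setminus B$ is Gabow's conjecture~\cite{gabow}, which holds for regular matroids~\cite{bms}.

For matroids representable in characteristic zero, Oki and Schwarcz~\cite[Theorem~1.8]{os} proved a relaxation of Conjecture~\ref{conj:serial}: some exchange pair $(X,Y)$ can be realized by a sequence of symmetric exchanges, with no bound on its length. Larson~\cite{larson} disproved the related conjecture of White, in which the final pair of bases is prescribed. In Conjecture~\ref{conj:serial} the set $Y$ is free, so a counterexample has to exclude all choices of $Y$.

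\subsection{Our Contributions}

Our first result removes the representability assumption from~\eqref{eq:unit} and allows arbitrary nonnegative weights.

\begin{restatable}{theorem}{tradeoff}\label{thm:tradeoff}
Let $A$ and $B$ be bases of a matroid, $X\subseteq A\setminus B$, $(Y_1,Y_2)$ a bipartition of $B\setminus A$, and $w\colon A\setminus B\to\R_{\ge0}$. Then
\[
 m_w(X,Y_1)+m_w(X,Y_2)\ge w(X).
\]
\end{restatable}

Equality holds for all $X$, $(Y_1,Y_2)$, and $w$ in a direct sum of parallel pairs. Following Woodall~\cite{woodall} and Oki and Schwarcz~\cite{os}, we view exchange pairs as common bases and use duality for matroid intersection. The new step is an uncrossing argument on a two-dimensional grid, which combines the dual solutions of two different intersection problems. We obtain the following strengthening of Theorem~\ref{thm:os}.

\begin{restatable}{theorem}{extension}\label{thm:extension}
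Let $A$ and $B$ be bases of a matroid with rank function $r$, let $(X,\bar X)$ and $(Y,\bar Y)$ be bipartitions of $A\setminus B$ and $B\setminus A$, and let $w\colon A\setminus B\to\R_{\ge0}$. There is an exchange pair $(U,V)$ with $X\subseteq U$, $Y\subseteq V$, and
\[
 w(U)\le w(X)+m_w(\bar X,Y).
\]
It can be found with polynomially many independence queries. For unit weights, the bound satisfies
\begin{equation}\label{eq:compare}
 |X|+m(\bar X,Y)\le\min\bigl\{r(X+Y),\ r(\bar X+\bar Y)-|\bar X+\bar Y|+|A\setminus B|\bigr\}.
\end{equation}
\end{restatable}

The right-hand side of~\eqref{eq:compare} is the bound obtained in~\cite{os} from Theorem~\ref{thm:os} and its dual. Already for graphic matroids, it can equal $|A\setminus B|-1$ while the left-hand side is half as large and optimal; see Section~\ref{sec:extension}.

Our second contribution settles Conjecture~\ref{conj:serial} for every value of $|X|$. The positive part is an application of Theorem~\ref{thm:tradeoff}.

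\begin{restatable}{theorem}{threeserial}\label{thm:three}
For any bases $A$ and $B$ of a matroid, every $X\subseteq A\setminus B$ with $|X|\le3$ has a serial exchange.
\end{restatable}

\begin{restatable}{theorem}{noserial}\label{thm:counter}
Let $\F$ be a field. Put $k_0=\min\{2p,10\}$ if $\F$ has characteristic $p>0$, and $k_0=10$ otherwise. For every $k\ge k_0$, there is an $\F$-representable matroid with disjoint bases $A$ and $B$ and a $k$-element set $X\subseteq A$ that has no serial exchange.
\end{restatable}

Thus Conjecture~\ref{conj:serial} holds for all sets of size $k$ if and only if $k\le3$. Our counterexample for $k=4$ is a binary matroid on $16$ elements and can be checked by hand. The characteristic-zero case shows that the sequences in~\cite[Theorem~1.8]{os} cannot always have length $|X|$. Our examples have $X\ne A$ and do not decide Gabow's conjecture.

\subsection{Organization}
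Section~\ref{sec:prelim} sets up the intersection formulation. Theorems~\ref{thm:tradeoff} and~\ref{thm:extension} are proved in Section~\ref{sec:tradeoff}, Theorem~\ref{thm:three} in Section~\ref{sec:three}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}

We follow the terminology of Oxley~\cite{oxley}. Parts of a bipartition may be empty. We write $[n]=\{1,\dots,n\}$, $c(S)=\sum_{e\in S}c(e)$, and $\{c>s\}=\{e\mid c(e)>s\}$. The rank function and closure operator of a matroid $\bM_i$ are $r_i$ and $\cl_i$. We use two min-max theorems for matroids $\bM_1$ and $\bM_2$ on a common ground set $E$.

\begin{theorem}[Edmonds~\cite{edmonds}]\label{thm:edmonds}
The largest size of a common independent set is the minimum of $r_1(Z_1)+r_2(Z_2)$ over the bipartitions $(Z_1,Z_2)$ of $E$.
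\end{theorem}

\begin{theorem}[Frank~\cite{frank}]\label{thm:frank}
Suppose that a common basis exists, and let $\omega\colon E\to\Z$. There are $c,d\colon E\to\Z$ with $c+d=\omega$ such that the maximum $\omega$-weight of a common basis equals the maximum $c$-weight of a basis of $\bM_1$ plus the maximum $d$-weight of a basis of $\bM_2$.
\end{theorem}

\subsection{Exchange Pairs as Common Bases}\label{sec:pair}

Let $A$ and $B$ be bases of a matroid $\bM$ with rank function $r$. Contracting $A\cap B$ and deleting the elements outside $A\cup B$ does not change the exchange pairs. We therefore assume that $(A,B)$ is a bipartition of the ground set. For $X\subseteq A$, define two matroids on $X+B$ by
\[
 \bM_1\coloneqq\bM/(A-X),\qquad \bM_2\coloneqq(\bM\backslash(A-X))^*.
\]
For $U\subseteq X$ and $V\subseteq B$, the set $X-U+V$ is a basis of $\bM_1$ exactly when $A-U+V$ is a basis of $\bM$. It is a basis of $\bM_2$ exactly when $B+U-V$ is a basis of $\bM$. Hence the exchange pairs with $U\subseteq X$ correspond to the common bases of $\bM_1$ and $\bM_2$, and $X$ is one of these bases.

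The next lemma is a rank form of circuit--cocircuit orthogonality.

\begin{lemma}\label{lem:orth}
If $Z_1\cup Z_2\cup C=X+B$, then
\[
 \bigl(r_1(Z_1\cup C)-r_1(Z_1)\bigr)+\bigl(r_2(Z_2\cup C)-r_2(Z_2)\bigr)\le|C|.
\]
In particular, the union of a flat of $\bM_1$ and a flat of $\bM_2$ never misses exactly one element.
\end{lemma}

\begin{proof}
Shrinking $Z_1$ or $Z_2$ does not decrease the left-hand side, so we may assume that the three sets are disjoint. Put $\Delta=r(Z_1\cup C)-r(Z_1)$. The first summand is at most $\Delta$ by submodularity. Since $r_2(Z)=|Z|+r((X+B)-Z)-|B|$, the second equals $|C|-\Delta$. The last assertion is the case $|C|=1$.
\end{proof}

\section{A Trade-off for All Matroids via Uncrossing}\label{sec:tradeoff}

\subsection{An Uncrossing Lemma}

Let $\bN$ be a matroid on $E$ with a basis $X$, and define
\[
 f(Z)\coloneqq r_{\bN}(Z)-|Z\cap X|\qquad(Z\subseteq E).
\]
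This function is submodular and nonnegative. It vanishes on $\emptyset$ and on all supersets of $X$. For a function $c\colon E\to\Z\cup\{-\infty\}$ that is finite on $X$, put
\[
 \delta(c)\coloneqq\max\{c(S)\mid S\text{ is a basis of }\bN\}-c(X).
\]
A basis chosen by the greedy algorithm contains $r_{\bN}(\{c>s\})$ elements of $\{c>s\}$ for every $s$. Therefore
\begin{equation}\label{eq:greedy}
 \delta(c)=\sum_{s\in\Z}f(\{c>s\}).
\end{equation}

\begin{lemma}\label{lem:grid}
Let $c,c'\colon E\to\Z\cup\{-\infty\}$ be finite on $X$, and let $\ell\colon X\to\Z$. For $s,t\in\Z$, put
\begin{align*}
 F_{s,t}&\coloneqq\{c>s\}\cup\{c'>t\}\cup\{x\in X\mid\ell(x)>s+t\},\\
 G_{s,t}&\coloneqq F_{s,t}\cup\{x\in X\mid\ell(x)=s+t\}.
\end{align*}
Then $\sum_{s,t\in\Z}\bigl(f(F_{s,t})-f(G_{s,t})\bigr)\le\delta(c)+\delta(c')$.
\end{lemma}

\begin{proof}
Write $P_s=\{c>s\}$, $Q_t=\{c'>t\}$, and $L_j=\{x\in X\mid\ell(x)>j\}$. For fixed $j$, all but finitely many of the sets $F_{s,j-s}$ contain $X$. Hence $\Phi(j)\coloneqq\sum_s f(F_{s,j-s})$ is a finite sum. So is the sum in the statement, as its terms vanish unless $s+t$ is a value of $\ell$.

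Fix $j$. Let $H_s\coloneqq G_{s,j-s}=P_s\cup Q_{j-s}\cup L_{j-1}$ and $I_s\coloneqq\bigcap_{\sigma\le s}H_\sigma$. The sets $P_s$ and $Q_t$ decrease as their indices grow. Thus $P_s\subseteq I_s\subseteq H_s$, and
\[
 I_s\cap H_{s+1}=I_{s+1},\qquad I_s\cup H_{s+1}=P_s\cup Q_{j-1-s}\cup L_{j-1}=F_{s,j-1-s}.
\]
Submodularity gives $f(H_{s+1})\ge f(F_{s,j-1-s})+f(I_{s+1})-f(I_s)$. Sum this over a sufficiently large interval of values of $s$. At its lower end $I_s\supseteq X$, so $f(I_s)=0$. At its upper end $f(I_{s+1})\ge0$. We get $\sum_s f(H_s)\ge\Phi(j-1)$, that is,
\begin{equation}\label{eq:diagonal}
 \sum_{s+t=j}\bigl(f(F_{s,t})-f(G_{s,t})\bigr)\le\Phi(j)-\Phi(j-1).
\end{equation}

For sufficiently small $j$, we have $L_j=X$ and $\Phi(j)=0$. For sufficiently large $j$, the set $L_j$ is empty, and for every $s$ at least one of $P_s$ and $Q_{j-s}$ is empty. Then $f(F_{s,j-s})=f(P_s)+f(Q_{j-s})$, and~\eqref{eq:greedy} yields $\Phi(j)=\delta(c)+\delta(c')$. Summing~\eqref{eq:diagonal} over $j$ proves the lemma.
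\end{proof}

\subsection{Proof of Theorem~\ref{thm:tradeoff}}

\tradeoff*

\begin{proof}
Both sides are continuous and positively homogeneous in $w$, so we may assume that $w$ is integral. Take $\bM_1$ and $\bM_2$ from Section~\ref{sec:pair}, and let $f_i$ and $\delta_i$ be the functions $f$ and $\delta$ for $\bM_i$ and its basis $X$.

Restrict both matroids to $X+Y_1$, and let $\omega$ equal $-w$ on $X$ and $0$ on $Y_1$. The maximum $\omega$-weight of a common basis is $m_w(X,Y_1)+\omega(X)$. Split $\omega=c+d$ by Theorem~\ref{thm:frank}, and extend $c$ and $d$ by $-\infty$ on $Y_2$. Obtain $c'$ and $d'$ from $X+Y_2$ in the same way. Then
\begin{equation}\label{eq:duals}
 m_w(X,Y_1)=\delta_1(c)+\delta_2(d),\qquad m_w(X,Y_2)=\delta_1(c')+\delta_2(d').
\end{equation}

Set $\ell(x)\coloneqq c(x)+c'(x)+w(x)-1$ for $x\in X$. Let $F_{s,t}$ and $G_{s,t}$ be the sets of Lemma~\ref{lem:grid} for $(c,c',\ell)$. Let $\bar F_{s,t}$ and $\bar G_{s,t}$ be the sets of the same lemma for $(d,d',-\ell-2)$ with indices $(-s-1,-t-1)$. Explicitly,
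\begin{align*}
 \bar F_{s,t}&=\{d\ge-s\}\cup\{d'\ge-t\}\cup\{x\in X\mid\ell(x)<s+t\},\\
 \bar G_{s,t}&=\bar F_{s,t}\cup\{x\in X\mid\ell(x)=s+t\}.
\end{align*}

Define $C_{s,t}\coloneqq G_{s,t}\setminus F_{s,t}$. For $x\in X$, write $a=s-c(x)$ and $b=t-c'(x)$. Then $x\in C_{s,t}$ exactly when $a+b=w(x)-1$ and $a,b\ge0$. This happens for exactly $w(x)$ pairs $(s,t)$, so
\begin{equation}\label{eq:count}
 \sum_{s,t}|C_{s,t}|=w(X).
\end{equation}
Since $d(x)=-c(x)-w(x)$ and $d'(x)=-c'(x)-w(x)$, we have $x\in\bar G_{s,t}\setminus\bar F_{s,t}$ exactly when $a+b=w(x)-1$ and $a,b\le w(x)-1$. This is the same condition, so $\bar G_{s,t}\setminus\bar F_{s,t}=C_{s,t}$.

Next, $F_{s,t}\cup\bar F_{s,t}\cup C_{s,t}=X+B$. Indeed, each $y\in Y_1$ has $c(y)+d(y)=0$, and hence $c(y)>s$ or $d(y)\ge-s$. The same argument with $c'$, $d'$, and $t$ covers $Y_2$. An element $x\in X$ lies in $G_{s,t}$ if $\ell(x)\ge s+t$, and in $\bar F_{s,t}$ otherwise.

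We can therefore apply Lemma~\ref{lem:orth} to these three sets. As $C_{s,t}\subseteq X$, its conclusion reads
\[
 |C_{s,t}|\le\bigl(f_1(F_{s,t})-f_1(G_{s,t})\bigr)+\bigl(f_2(\bar F_{s,t})-f_2(\bar G_{s,t})\bigr).
\]
Sum over $(s,t)$, and use~\eqref{eq:count} and Lemma~\ref{lem:grid} for each matroid. This gives
\[
 w(X)\le\delta_1(c)+\delta_1(c')+\delta_2(d)+\delta_2(d'),
\]
which is the desired inequality by~\eqref{eq:duals}.
\end{proof}

\subsection{Exchanges Containing Prescribed Sets}\label{sec:extension}

\extension*

\begin{proof}
By weighted matroid intersection~\cite{frank}, we find an exchange pair $(U_1,V_1)$ attaining $m_w(\bar X,\bar Y)$. Theorem~\ref{thm:tradeoff} gives $w(U_1)\ge w(\bar X)-m_w(\bar X,Y)$. Put $U=(A\setminus B)-U_1$ and $V=(B\setminus A)-V_1$. Then $A-U+V=B+U_1-V_1$ and $B+U-V=A-U_1+V_1$ are bases. Moreover, $X\subseteq U$, $Y\subseteq V$, and
\[
 w(U)=w(X)+w(\bar X)-w(U_1)\le w(X)+m_w(\bar X,Y).
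\]
For~\eqref{eq:compare}, let $(U_2,V_2)$ attain $m(\bar X,Y)$. The sets $X+V_2$ and $\bar Y+U_2$ are independent. Hence $|X|+|V_2|\le r(X+Y)$ and $|\bar Y|+|U_2|\le r(\bar X+\bar Y)$. Since $|X|=|A\setminus B|-|\bar X|$, these are the two required bounds.
\end{proof}

To see the gap in~\eqref{eq:compare}, let $n=2h+1$ and let $e_i$ denote the $i$th unit vector. Consider the graphic matroid with elements $a_i=e_i$ and $b_i=e_i-e_{i-1}$ for $i\in[n]$, where $e_0=0$. Let $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$. The $2i$ elements with index at most $i$ have rank $i$, so the two sets of any exchange pair have the same indices. Let $X$ and $Y$ consist of the elements with even index. Both terms on the right of~\eqref{eq:compare} equal $2h$. On the other hand, $m(\bar X,Y)=0$, so Theorem~\ref{thm:extension} gives the optimal size $h$.

\section{Serial Exchanges of Three Elements}\label{sec:three}

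We keep the notation of Section~\ref{sec:pair} and assume $|X|=3$, so that $\bM_1$ and $\bM_2$ have rank three. For $b\in B$ and $i\in[2]$, let
\[
 S_i(b)\coloneqq\{x\in X\mid X-x+b\text{ is a basis of }\bM_i\}.
\]
Call $b$ \emph{active} if $S_1(b)\cap S_2(b)\ne\emptyset$, and \emph{useful} if it belongs to a common basis contained in $B$. A serial exchange must begin with an element that has both properties. The following lemma is the step that fails for $|X|=4$.

\begin{lemma}\label{lem:first}
Some element of $B$ is both active and useful.
\end{lemma}

\begin{proof}
An active element $b$ exists by the symmetric exchange property. Suppose that it is not useful. Then $\bM_1/b$ and $\bM_2/b$ have no common independent pair in $B-b$. Theorem~\ref{thm:edmonds} gives a bipartition $(Z_1,Z_2)$ of $B-b$ with $r_1(Z_1+b)+r_2(Z_2+b)\le3$. Both ranks are positive, so by symmetry we may assume $r_1(Z_1+b)=1$ and $r_2(Z_2+b)\le2$.

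Let $Y$ be the set of useful elements of $Z_1$. A common basis in $B$ avoids $b$ and has at most two elements in $Z_2$, so it meets $Y$. Thus $m(X,B-Y)\le2$, and Theorem~\ref{thm:tradeoff} gives an exchange pair $(U,V)$ with $U\subseteq X$ and $\emptyset\ne V\subseteq Y$. Since $r_1(Y)\le1$, the set $V$ is a singleton. Its element is active and useful.
\end{proof}

\threeserial*

\begin{proof}
The case $|X|\le2$ is proved in~\cite{gm,kz}. Suppose that $X=\{x_1,x_2,x_3\}$ has no serial exchange. Let $y$ be any active and useful element, with $x_1\in S_1(y)\cap S_2(y)$, and let $\{y,u,v\}\subseteq B$ be a common basis.

Consider the set $D$ of elements outside $\cl_1(y)\cup\cl_2(y)$. Partition $D$ into \emph{rows} according to the parallel classes of $\bM_1/y$, and into \emph{columns} according to those of $\bM_2/y$. For $e,e'\in D$, write $e\sim e'$ and call them \emph{adjacent} if they lie in different rows and different columns. Equivalently, $\{y,e,e'\}$ is a common basis. In particular, $x_2\sim x_3$ and $u\sim v$. Our assumption implies that
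\begin{equation}\label{eq:path}
 \text{there are no $x,x'\in X\cap D$ and $b,b'\in B\cap D$ with }x\sim x'\sim b\sim b',
\end{equation}
because $X$, $\{y,x,x'\}$, $\{y,x',b\}$, $\{y,b,b'\}$ would give a serial exchange.

\emph{Step 1: the structure of $D$.}
For $i,j\in\{2,3\}$, let $D_{ij}$ be the intersection of the row of $x_i$ with the column of $x_j$. The elements adjacent to neither $x_2$ nor $x_3$ are those of $D_{23}\cup D_{32}$. By~\eqref{eq:path}, we may thus assume $u\in D_{23}$ and $v\in D_{32}$. The elements adjacent to neither $u$ nor $v$ are then those of $D_{22}\cup D_{33}$. Using~\eqref{eq:path} again, we find that $B\cap D$ is contained in the four sets $D_{ij}$.

If $B$ contained both $b\in D_{22}$ and $b'\in D_{33}$, then $x_2\sim x_3\sim b\sim b'$ would violate~\eqref{eq:path}. Interchanging $x_2$ with $x_3$ and $u$ with $v$ if necessary, assume $B\cap D_{33}=\emptyset$.

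The flats $\cl_1(y,x_2)$ and $\cl_2(y,x_2)$ miss $x_3$. By Lemma~\ref{lem:orth}, they miss a second element, which is adjacent to $x_2$. It is not in $B$, so it is $x_1$. By~\eqref{eq:path}, $x_1$ is adjacent to neither $u$ nor $v$, and hence $x_1\in D_{33}$. Similarly, $\cl_1(y,x_3)$ and $\cl_2(y,x_3)$ miss an element $z\ne x_2$, and necessarily $z\in B\cap D_{22}$.

From $x_1\in D_{33}$ we get $S_1(y)=S_2(y)=\{x_1,x_3\}$. Since $y$ was arbitrary, every active and useful element $b$ has $|S_1(b)|=|S_2(b)|=2$. For a useful element both sets are nonempty, so it is active if one of them is $X$. Consequently,
\begin{equation}\label{eq:nofull}
 \text{no useful element $b$ has $S_1(b)=X$ or $S_2(b)=X$.}
\end{equation}

\emph{Step 2: each element of $B\cap D$ is parallel to $x_2$ in $\bM_1$ or in $\bM_2$.}
Let $b\in B$ lie in the row of $x_2$ without being parallel to $x_2$ in $\bM_1$. Then $\cl_1(b,x_2)=\cl_1(y,x_2)$ contains neither $x_1$ nor $x_3$. Also $b\notin\cl_1(y,x_3)=\cl_1(x_1,x_3)$. Thus $S_1(b)=X$. By~\eqref{eq:nofull}, all useful elements in the row of $x_2$ are therefore parallel to $x_2$ in $\bM_1$. Likewise, all useful elements in the column of $x_2$ are parallel to $x_2$ in $\bM_2$.

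The elements of $B\cap D_{23}$ and $B\cap D_{32}$ are useful, being adjacent to $v$ and $u$, respectively. This proves the claim for them. Suppose that $b\in B\cap D_{22}$ is parallel to $x_2$ in neither matroid. Then $v\notin\cl_1(y,x_2)=\cl_1(b,u)$ and $u\notin\cl_2(y,x_2)=\cl_2(b,v)$. Hence $\{b,u,v\}$ is a common basis and $b$ is useful, a contradiction.

\emph{Step 3: a serial exchange.}
The two-element set $\{x_1,x_3\}$ has a serial exchange, which ends at a common basis $\{x_2,b,b'\}$ with $b,b'\in B$. By Step~2, neither $b$ nor $b'$ lies in $D$. They are independent in both matroids, so we may assume $b\in\cl_1(y)$ and $b'\in\cl_2(y)$. Since $z\in D_{22}$,
\[
 \cl_1(b,z)=\cl_1(y,x_2)=\cl_1(b,x_2),\qquad \cl_2(b',z)=\cl_2(y,x_2)=\cl_2(b',x_2).
\]
Therefore $\{z,b,b'\}$ is a common basis. Replacing $x_2$ by $z$ completes a serial exchange of $X$, contrary to our assumption.
\end{proof}

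\section{Counterexamples to Serial Exchange}\label{sec:counter}

We first translate the problem into linear algebra. We then present the binary counterexample, followed by a construction that works over every field.

\subsection{Decompositions of the Identity Matrix}

A \emph{system} in $\F^k$ is a finite family $(p_b,q_b)_{b\in B}$ of pairs of column vectors in $\F^k$. Let $P$ and $Q$ be the matrices with columns $p_b$ and $q_b$. The \emph{sum} of the system is $PQ^\top=\sum_b p_bq_b^\top$. A \emph{run} of length $t$ is a sequence $(i_1,b_1),\dots,(i_t,b_t)$, with distinct $i_j\in[k]$ and distinct $b_j\in B$, such that for every $s\le t$ the submatrices of $P$ and $Q$ with rows $i_1,\dots,i_s$ and columns $b_1,\dots,b_s$ are both nonsingular.

\begin{lemma}\label{lem:realize}
Let $(p_b,q_b)_{b\in B}$ be a system with sum $I_k$. There is an $\F$-representable matroid whose ground set is partitioned into bases $A$ and $B$, and a $k$-element set $X\subseteq A$, such that the serial exchanges of $X$ correspond to the runs of length $k$.
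\end{lemma}

\begin{proof}
Put $n=|B|$. As $Q$ has rank $k$, there is an $(n-k)\times n$ matrix $P'$ with independent rows and $P'Q^\top=0$. Together with $PQ^\top=I_k$, this shows that the rows of $P$ and $P'$ are jointly independent. Let $\bM$ be represented by
\[
 \begin{pmatrix} I_k&0&P\\ 0&I_{n-k}&P'\end{pmatrix},
\]
where the three groups of columns are $X$, $A-X$, and $B$. Then $A$ and $B$ are bases, and $\bM_1$ is represented by $(I_k\ P)$. After deleting the columns $A-X$, the kernel of the matrix is spanned by the rows of $(-I_k\ Q)$, so the latter matrix represents $\bM_2$. Identify $X$ with $[k]$. For $U\subseteq X$, it follows that $(U,V)$ is an exchange pair exactly when $P[U,V]$ and $Q[U,V]$ are nonsingular.
\end{proof}

\subsection{A Binary Counterexample}\label{sec:binary}

Over $\mathrm{GF}(2)$, let $B=[8]$ and
\[
P=\left(\begin{array}{ccc|ccc|cc}
1&0&1&0&0&1&1&1\\
0&1&1&0&0&0&1&0\\
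1&1&0&0&1&0&0&1\\
1&1&0&1&0&0&0&1
\end{array}\right),\qquad
Q=\left(\begin{array}{ccc|ccc|cc}
0&1&0&1&1&0&1&0\\
1&0&0&1&1&0&1&0\\
0&0&1&1&0&1&1&1\\
0&0&0&0&1&1&0&1
\end{array}\right).
\]
Direct multiplication gives $PQ^\top=I_4$. The columns $1,2,3,7,8$ of $P$ have rank two, and so do the columns $4,5,6,7,8$ of $Q$. A four-element set that is independent in both matrices has at most two elements in each of these two groups. Since the groups cover $B$, it avoids their common elements $7$ and $8$.

However, $p_b$ and $q_b$ have disjoint supports for $b\le6$, so every nonempty run starts with element $7$ or $8$. Hence there is no run of length four. By Lemma~\ref{lem:realize}, Conjecture~\ref{conj:serial} fails in a binary matroid of rank $8$ on $16$ elements.

\subsection{Counterexamples over Every Field}

In the binary example, two elements provide all possible first steps but cannot occur in a run of full length. The next lemma produces such elements in general.

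\begin{lemma}\label{lem:double}
Let $L\in\F^{m\times s}$ and $R\in\F^{s\times m}$ satisfy $RL=0$ and $\operatorname{rank}R=s\ge1$. Let $(p_y,q_y)_{y\in Y}$ be a system in $\F^m$ with sum $I_m+LR$. Suppose that $Rp_y=0$ for every $y$ occurring in a run. Then some system in $\F^{2m}$ has sum $I_{2m}$ and no run of length $2m$.
\end{lemma}

\begin{proof}
Put $\Gamma=R^\top R$, and choose $T\in\F^{m\times s}$ with $RT=I_s$. Let $\ell_j$, $t_j$, and $\rho_j$ be the $j$th columns of $L$, $T$, and $R^\top$. Then $\Gamma\ell_j=0$ and $\Gamma t_j=\rho_j$. The new system in $\F^m\oplus\F^m$ has the following elements, for $y\in Y$ and $j\in[s]$:
\[
\begin{array}{c|c|c}
 \text{element}&p&q\\ \hline
 y^+&(p_y,\ \Gamma p_y)&(q_y,\ 0)\\
 y^-&(0,\ q_y)&(-\Gamma p_y,\ p_y)\\
 g_j^+&(\ell_j,\ 0)&(0,\ -t_j)\\
 g_j^-&(t_j,\ 0)&(0,\ \ell_j)\\
 h_j^+&(\ell_j,\ 0)&(-\rho_j,\ t_j)\\
 h_j^-&(-t_j,\ -\rho_j)&(0,\ \ell_j)
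\end{array}
\]
Summing separately over the $y^+$, the $y^-$, and the remaining elements gives
\[
 \begin{pmatrix}I_m+LR&0\\ \Gamma&0\end{pmatrix}
 +\begin{pmatrix}0&0\\ -\Gamma&I_m+(LR)^\top\end{pmatrix}
 +\begin{pmatrix}-LR&0\\ 0&-(LR)^\top\end{pmatrix}=I_{2m}.
\]

Suppose that there is a run of length $2m$. The spaces $W=\{(v,\Gamma v)\mid v\in\F^m\}$ and $W'=\{(-\Gamma v,v)\mid v\in\F^m\}$ have dimension $m$. So at most $m$ elements of the run have $p\in W$, and at most $m$ have $q\in W'$. Every element has at least one of these properties, and the $h_j^\pm$ have both. Thus no $h_j^\pm$ occurs in the run.

We show by induction that each step $(i,b)$ with $i\le m$ has $b=y^+$, that each step with $i>m$ has $b=y^-$, and that $Rp_y=0$ in both cases. If this holds for the earlier steps, then both vectors of each earlier element are supported on the half containing its index.

Let the next step be $(i,b)$ with $i\le m$. The two submatrices defined by the run up to this step are block triangular. Their diagonal blocks formed by the steps with index at most $m$ are therefore nonsingular. In particular, both vectors of $b$ have a nonzero first half. By the table, $b=y^+$ for some $y$. The steps so far with index at most $m$ thus form a run of the original system, whence $Rp_y=0$. If $i>m$, the same argument on the second half gives $b=y^-$. It again gives $Rp_y=0$, because the definition of a run is symmetric in $P$ and $Q$.

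The steps with index at most $m$ now form a run of length $m$ in the original system. Its $m$ independent vectors $p_y$ all lie in the proper subspace $\ker R$, a contradiction.
\end{proof}

\noserial*

\begin{proof}
We may increase $k$ by one by taking the direct sum with a parallel pair, adding one of its elements to $A$ and $X$ and the other to $B$. A serial exchange in the direct sum would restrict to one in the original matroid. By Lemmas~\ref{lem:realize} and~\ref{lem:double}, it thus suffices to meet the hypothesis of Lemma~\ref{lem:double} with $m=p$ in characteristic $p>0$, and with $m=5$ in every characteristic other than two.

\emph{Characteristic $p>0$.}
Let $m=p$, $R=(1\ \cdots\ 1)$, and $L=-R^\top$. Then $RL=0$. The pairs $(-e_i,e_j)$ with $i\ne j$ form a system with sum $I_p+LR$, and this system has no nonempty run. For $p=2$, the construction gives the example of Section~\ref{sec:binary}.

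\emph{Characteristic other than two.}
Let
\[
 R=\begin{pmatrix}1&-1&1&0&-1\\ 0&0&-1&-1&2\end{pmatrix},\qquad
 L^\top=\begin{pmatrix}4&1&0&6&3\\ 0&0&1&1&1\end{pmatrix}.
\]
Then $R$ has rank two and $RL=0$. Put $u=e_1+e_2$ and $v=e_1+\frac34e_3$, and take the four pairs
\[
 y_1=(u,\,5v),\qquad y_2=(e_1-e_3+e_4,\,-4e_2),\qquad z_1=(e_2,\,-4v),\qquad z_2=(u,\,\tfrac14e_3).
\]
Subtracting their sum from
\[
 I_5+LR=\begin{pmatrix}5&-4&4&0&-4\\ 1&0&1&0&-1\\ 0&0&0&-1&2\\ 6&-6&5&0&-4\\ 3&-3&2&-1&0\end{pmatrix}
 \quad\text{leaves}\quad
 K=\begin{pmatrix}0&0&0&0&-4\\ 0&0&0&0&-1\\ 0&-4&0&-1&2\\ 6&-2&5&0&-4\\ 3&-3&2&-1&0\end{pmatrix}.
\]
Add a \emph{unit pair} $(e_a,K_{ab}e_b)$ for each nonzero entry of $K$. The resulting system has sum $I_5+LR$. Since $Ru=R(e_1-e_3+e_4)=0$, it remains to show that only $y_1$ and $y_2$ can occur in a run.

Given a run and a further pair $(p,q)$, use the $p$-vectors of the run to eliminate the used coordinates from $p$, and likewise for $q$. The pair extends the run at an unused index $i$ exactly when both reduced vectors are nonzero at $i$.

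At the start, all pairs other than $y_1$ have disjoint supports, so the first step can only be $(1,y_1)$. If this step is possible, the reduced vectors after it, on coordinates $2,3,4,5$, are
\[
 (p_2-p_1,\ p_3,\ p_4,\ p_5)\quad\text{and}\quad(q_2,\ q_3-\tfrac34q_1,\ q_4,\ q_5).
\]
From now on, each of $z_1$ and $z_2$ has a zero reduced vector. A unit pair can extend the run only if $a=b$ or $(a,b)\in\{(1,2),(3,1)\}$, and $K$ vanishes at these positions. So the second step can only be $(2,y_2)$. The reduced vectors on coordinates $3,4,5$ are then
\[
 (p_3-p_2+p_1,\ p_4+p_2-p_1,\ p_5)\quad\text{and}\quad(q_3-\tfrac34q_1,\ q_4,\ q_5).
\]
A unit pair can now extend the run only if
\[
 (a,b)\in\bigl(\{1,2,3\}\times\{1,3\}\bigr)\cup\bigl(\{1,2,4\}\times\{4\}\bigr)\cup\{(5,5)\}.
\]
Again $K$ vanishes at all these positions. There is no third step, which completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

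The following questions are not answered by our results.

\begin{enumerate}
\item Does Gabow's conjecture hold? Our counterexamples use elements of $B$ that lie in no exchange pair $(X,Y)$, and there are none when $X=A\setminus B$. We also do not know whether Conjecture~\ref{conj:serial} holds for regular matroids, or whether it holds for all matroids when sequences of arbitrary length are allowed.

\item In Theorem~\ref{thm:tradeoff}, are there always exchange pairs $(U_1,V_1)$ and $(U_2,V_2)$ with $V_i\subseteq Y_i$ and $U_1\cup U_2=X$? Two such pairs would witness the inequality for all weights at once.

\item In characteristic zero, \cite[Theorem~1.12]{os} allows each of the two exchanges in~\eqref{eq:unit} to use a prescribed number of elements from the other part, within a certain range. Does this extension hold for all matroids?
\end{enumerate}

\end{document}
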